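\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\bL}{\overline{\Lambda}}

\title{Majority Dynamics: The Power of the Persistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give each vertex of $\mb G(n,p)$ one of two opinions at random, and let all vertices repeatedly adopt the majority opinion of their neighbors. Benjamini, Chan, O'Donnell, Tamuz, and Tan conjectured that near-consensus is reached whenever $d=pn\to\infty$, and Goel and Sah proved this for $d\ge n^{\Omega(1)}$. We study degrees as small as
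\[d=\exp\big(C\sqrt{\log n}\big).\]
We show that whp either the initial majority opinion becomes unanimous within $O(\log n/\log d)$ days, or all but an arbitrarily small fraction of the vertices hold it at least once during those days. If an arbitrarily small constant fraction of the vertices are stubborn, then all other vertices adopt it for good. Without stubborn vertices we do not exclude the second alternative, so the conjecture itself remains open in this range.

The proof uses no graph enumeration and no limiting Gaussian process. Its main step exchanges neighbors between two vertices which have never changed opinion, and applies Harris's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Majority dynamics is among the simplest models of how opinions spread through a network: every day, each individual sides with the majority of her contacts. A basic question is whether this local rule can turn a barely detectable global majority into consensus. We refer to \cite{MT17} for a survey. We allow some individuals to be stubborn; the classical process is the case $Z=\emptyset$ of the following definition.

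\begin{definition}\label{def:dynamics}
Let $G$ be a graph on $[n]$, let $Z\subseteq[n]$ be a set of \emph{stubborn} vertices, and let $x_0\in\{\pm1\}^n$ be a coloring, where $+1$ is red and $-1$ is blue. Put
\[h_t(v)=\sum_{w\in N(v)}x_t(w),\qquad g_t(v)=h_t(v)+\tfrac12x_t(v).\]
\emph{Majority dynamics} sets $x_{t+1}(v)=\operatorname{sign}g_t(v)$ for $v\notin Z$ and $x_{t+1}(v)=x_t(v)$ for $v\in Z$. In particular, a vertex facing a tie keeps its color. The \emph{lead} on day $t$ is $M_t=\sum_vx_t(v)$, and $P_t$ is the number of vertices which are blue on every one of the days $0,\ldots,t$. Red \emph{wins by day $k$} if all vertices outside $Z$ are red from day $k$ onwards.
\end{definition}

For dense random graphs the process is well understood. After work of Tran and Vu \cite{TV20} and of Berkowitz and Devlin \cite{BD22}, Sah and Sawhney \cite{SS21} found the limiting probability that a given small lead wins. For sparse graphs the central problem is the following.

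\begin{conjecture}[{\cite[Conjecture~1.5]{BCOTT16}}]\label{conj:main}
If $pn\to\infty$, then whp majority dynamics on $\mb G(n,p)$, started from a uniformly random coloring, eventually satisfies $|M_t|=(1-o(1))n$.
\end{conjecture}

Write $d=pn$. The conjecture was proved for $d\gg n^{1/2}$ by Fountoulakis, Kang, and Makai \cite{FKM20}, for $d\gg n^{2/5}\log n$ by Chakraborti, Kim, Lee, and Tran \cite{CKLT23}, and down to about $n^{1/3}$ by Kim and Tran \cite{KT25} and Jaffe \cite{Jaf25}. The closest earlier work is that of Goel and Sah \cite{GS26}, who treat $d\ge n^{c}$ for every fixed $c>0$. On regular trees of large degree $d$, Kanoria and Montanari \cite{KM11} showed that an initial bias of $d^{-k}$ suffices, for each fixed $k$. All of these arguments follow the random process for a bounded number of days, whereas subpolynomial degrees require about $\log n/\log d\to\infty$ days. We follow it for order $\sqrt{\log n}$ days.

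\begin{theorem}\label{thm:main}
For every $\beta>0$ there is $C>0$ such that the following holds. Suppose that
\[\exp\big(C\sqrt{\log n}\big)\le d=pn\le n^{1/100},\qquad T=\lceil3\log n/\log d\rceil,\qquad0\le\zeta\le1/4.\]
Let $G\sim\mb G(n,p)$, let each vertex be stubborn independently with probability $\zeta$, and fix a coloring with $M_0\ge\sqrt n\,d^{-1/100}$. Then with probability $1-o(1)$, either red wins by day $T$ or $P_T<\beta n$.
\end{theorem}

A uniformly random coloring has $|M_0|\ge\sqrt n\,d^{-1/100}$ whp. So, taking $\zeta=0$, Conjecture~\ref{conj:main} can fail in this range only if all but $\beta n$ vertices side with the initial majority at some point in the first $T$ days. Stubborn vertices remove this possibility.

\begin{theorem}\label{thm:stubborn}
For every $\zeta\in(0,1/4]$ there is $C>0$ such that, in the setting of Theorem~\ref{thm:main}, red wins by day $T$ with probability $1-o(1)$. In particular, from a uniformly random coloring, whp the initial majority wins by day $T$.
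\end{theorem}

\begin{remark}
These results fall short of Conjecture~\ref{conj:main} for $d\ge\exp(C\sqrt{\log n})$. What is missing when $\zeta=0$ is that, from a balanced start, a fixed positive fraction of the vertices keep their color until the lead becomes large. Simulations of the Gaussian analogue of the process show a lasting memory of the initial state \cite{EO92}, which makes this plausible, but we have not proved it.
\end{remark}

\subsection{Strategy}
A lead is expected to grow by a factor of about $\sqrt d$ per day \cite{BCOTT16}. The growth comes from \emph{marginal} vertices, whose next color would change if one neighbor changed color. The difficulty is to show that such vertices are still plentiful after many days, since the dynamics tends to push vertices away from ties.

In Section~\ref{sec:day} we find them among the \emph{persistent} vertices, those which have always been blue. Two persistent vertices look the same to everyone else, so they can trade neighbors without affecting the history. To make one of them tied on day $t$ and blue until then, we need $h_s\le h_t$ for all $s<t$. After a change of signs, these are increasing events in the same independent coins. Harris's inequality then bounds the cost by $e^{O(T)}$, however degenerate the joint law of $h_0,\ldots,h_t$ may be. Requiring $e^{O(T)}$ to be a small power of $d$ gives our range of degrees. Two further resampling arguments show that all vertices have nearly the same number of marginal neighbors.

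In Section~\ref{sec:lead} we deduce that all initial opinions have nearly the same influence on later leads. Hence the noise generated by a balanced coloring is smaller than the signal generated by a lead of $\sqrt n\,d^{-1/100}$.

Sorting vertices by their histories and revealing degrees into the resulting classes comes from \cite{SS21,GS26}. Our resamplings are switchings in the tradition of \cite{MW90}, and the final contraction step is standard (see \cite{CKLT23}).

\section{A single day}\label{sec:day}
From now on the parameters are as in Theorem~\ref{thm:main}, $\beta<1$, and $n$ is large. Set
\[\eps=10^{-4},\qquad\alpha=d^{-\eps},\qquad J=\lceil d^{1/10}\rceil.\]
The letters $K$ and $L$, with or without subscripts, denote constants depending only on $\beta$. Since $T\le4C^{-2}\log d$, we may choose $C$ so that $K^T\le d^{\eps/4}$ for each of the finitely many constants $K$ that arise. Note that $\log n=d^{o(1)}$. A probability is \emph{negligible} if it is at most $\exp(-d^c)$ for an absolute constant $c>0$. It stays negligible when multiplied by $n^{O(T)}$. We write $a=b\pm c$ for $|a-b|\le c$.

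\begin{definition}\label{def:nice}
The pair $(G,Z)$ is \emph{nice} if the following hold.
\begin{enumerate}[{\bfseries N\arabic*}]
\item\label{N1} Every vertex has degree $(1\pm0.01)d$ and at most $0.3d$ neighbors in $Z$.
\item\label{N2} Any two vertices have at most $20$ common neighbors.
\item\label{N3} Every set of $s\le n/d^4$ vertices spans at most $3s/2$ edges.
\item\label{N4} For every $f\colon[n]\to\mb R$ we have
$\sum_v\big(\sum_{w\in N(v)}f(w)-p\sum_wf(w)\big)^2\le9d\sum_wf(w)^2$.
\end{enumerate}
\end{definition}

The pair is nice whp (Lemma~\ref{lem:nice}). We call the process \emph{steady through day $t$} if $|M_s|\le nd^{-1/2-\eps}$ for all $s\le t$ and $P_t\ge\beta n/2$. A vertex $w\notin Z$ is \emph{marginal} on day $t$ if $-2<g_t(w)<0$. Finally let
\[\mc L_t=\{w\notin Z:|g_t(w)|<2J\},\qquad\lambda_t=\frac{p|\mc L_t|}{2J}.\]
The goal of this section is the following statement.

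\begin{theorem}\label{thm:day}
Fix $x_0$ and $t\le T$. Except with negligible probability, if $(G,Z)$ is nice and the process is steady through day $t$, then
\[d^{1/2-\eps}\le\lambda_t\le d^{1/2+2\eps}\]
and every vertex has $(1\pm d^{-0.09})\lambda_t$ neighbors which are marginal on day $t$.
\end{theorem}

\subsection{Initial estimates}
Let $\Sigma_m$ be a sum of $m$ independent uniform signs. By Stirling's formula, its point probabilities are at most $m^{-1/2}$, and those of consecutive possible values differ by $O(1/m)$. Moreover, for $0\le a\le m/2$,
\begin{equation}\label{eq:binomial}
\mb P[\Sigma_m\ge a]\ge e^{-O(1+a^2/m)},\qquad\mb P[\Sigma_m=a]\ge m^{-1/2}e^{-O(1+a^2/m)},
\end{equation}
where the second bound requires $a\equiv m\pmod2$. We use Harris's inequality \cite{Har60}, which says that increasing events in a product space are positively correlated. We also use Hoeffding's inequality, which holds as well for sampling without replacement \cite{Hoe63}.

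\subsection{Bringing persistent vertices to a tie}
Let $k_0=\lfloor\sqrt{\alpha d}\rfloor$.

\begin{lemma}\label{lem:tie}
Fix $x_0$, $t\le T$, and an integer $k$ with $|k|\le k_0$. For $s<t$ let $\Delta_s=\{w:x_s(w)\ne x_t(w)\}$. The following holds except with negligible probability. Suppose that $(G,Z)$ is nice, the process is steady through day $t$, and $|\Delta_s|\ge\alpha n$ for all $s<t$. Then at least $nd^{-1/2-\eps/4}$ vertices $v\notin Z$ are blue on days $0,\ldots,t$ and satisfy
\begin{equation}\label{eq:success}
h_t(v)=k,\qquad h_s(v)\le-k_0\quad\text{for all }s<t.
\end{equation}
\end{lemma}
\begin{proof}
Condition on the record $x_0,\ldots,x_t$, but not on $Z$. We may assume that the record is steady and that $|\Delta_s|\ge\alpha n$ for $s<t$. For any graph, we compute the sums $h_s$ from the recorded colors. The record occurs exactly when every vertex obeys it. Hence the conditional law of $G$ is $\mb G(n,p)$ reweighted by $\prod_v\omega_v$, where $\omega_v$ is the probability, over whether $v$ is stubborn, that $v$ obeys the record. This depends on $G$ only through $(h_s(v))_{s<t}$.

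Let $V$ be the set of vertices which are blue on days $0,\ldots,t$. For $v\in V$ we have $\omega_v=1$ if $h_s(v)\le0$ for all $s<t$, and $\omega_v=\zeta$ otherwise. Using the record only, split $V=U\sqcup U'$ so that $|U'|\ge\beta n/4$ and $U$ is divided into at least $\beta n/10$ ordered pairs $(v,v')$.

\medskip\noindent\emph{Step 1: many pairs are tame.}
For a pair $(v,v')$, let $W\subseteq[n]\setminus V$ and $W'\subseteq U'$ consist of the vertices of these sets which are adjacent to exactly one of $v,v'$. Put
\[S_s=h_s(v)+h_s(v'),\quad e=|N(v')\cap U|-|N(v)\cap U|,\quad n_s=|W\cap\Delta_s|,\quad R=\sqrt{Td}.\]
Call the pair \emph{tame} if
\begin{enumerate}[(a)]
\item $v,v'$ have at most $20$ common neighbors, $|W|\le3d$, and $n_s\ge p|\Delta_s|$ for all $s<t$;
\item each of $e$, $|W'|-2p|U'|$, and $S_0,\ldots,S_t$ has absolute value at most $LR$;
\item $\sum_{s<t}(S_s-S_t)^2/n_s\le LT$.
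\end{enumerate}
If $(G,Z)$ is nice and $L$ is large enough, then at least $\beta n/20$ pairs are tame. Indeed, \ref{N4} for the indicator of $\Delta_s$ shows that only $O(n/(\alpha d))$ vertices have fewer than $0.6p|\Delta_s|$ neighbors in $\Delta_s$. With \ref{N1} and \ref{N2}, this gives (a) for all but $o(n)$ pairs. Next, \ref{N4} for $x_s$ and $x_s-x_t$, together with steadiness, gives
\[\sum_vh_s(v)^2\le20dn,\qquad\sum_v(h_s(v)-h_t(v))^2\le72d|\Delta_s|+8nd^{1-2\eps}\le80d|\Delta_s|.\]
Divide the second bound by $p|\Delta_s|$, sum both bounds over $s$, and apply \ref{N4} also to the indicators of $U$ and $U'$. Markov's inequality then gives (b) and (c) for all but $\beta n/40$ pairs.

\medskip\noindent\emph{Step 2: resampling one pair.}
Call the pair \emph{successful} if $v$ satisfies \eqref{eq:success}. We claim that, given all edges except those joining $\{v,v'\}$ to $[n]\setminus U$,
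\begin{equation}\label{eq:pair}
\mb P[\text{successful}]\ge K^{-T}d^{-1/2}\,\mb P[\text{tame}].
\end{equation}
Condition further on $W$ and on the common neighbors of $v,v'$. Let $U''$ be $U'$ without these common neighbors. What remains random is the set $W'\subseteq U''$ and the signs $(\eta_w)_{w\in W\cup W'}$, where $\eta_w=1$ if $w$ is adjacent to $v$ and $\eta_w=-1$ if it is adjacent to $v'$. Tameness now depends only on $|W'|$.

Since $v$ and $v'$ have the same record, the weights $\omega_w$ with $w\ne v,v'$ do not depend on $\eta$. For $w\in U''$ the weight is nondecreasing in $W'$, because an extra neighbor in $V$ lowers every $h_s(w)$. So the law of $(W',\eta)$ is proportional to
\[\nu(W')\,2^{-|W\cup W'|}\,\omega_v\omega_{v'},\]
where $\nu$ is the product measure of density $q=2p/(1+p)$ on $U''$ multiplied by a nondecreasing function. Let $\nu_j$ be the total $\nu$-mass of sets of size $j$.

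Fix a size $j$ for which the pair is tame, and let $S_s$ denote the sums corresponding to this size. Let $r=\lceil(2L+L_1+1)R\rceil$, with $L_1$ chosen below. The average of a nondecreasing function over sets of size $j$ is nondecreasing in $j$. Thus $\nu_{j+r}$ is at least $\nu_j$ times the corresponding ratio of point probabilities of $\operatorname{Bin}(|U''|,q)$. The mean $q|U''|$ is at least $\beta d/3$ and lies within $LR+O(1)$ of $j$, so
\[\nu_{j+r}\ge K_0^{-T}\nu_j.\]
As $\omega_v\omega_{v'}\le1$ always, \eqref{eq:pair} follows once we show this: if $|W'|=j+r$ and $\eta$ is uniform, then with probability at least $K_2^{-T}d^{-1/2}$ the pair is successful and $\omega_v=\omega_{v'}=1$.

The variables $\xi_w=\eta_wx_t(w)$ are independent uniform signs. Set
\[Y_s=\sum_{w\in W\cap\Delta_s}\xi_w,\qquad Y=\sum_{w\in W}\xi_w,\qquad Y'=\sum_{w\in W'}\xi_w.\]
Then
\begin{gather*}
2h_t(v)=S_t-r+e+Y+Y',\qquad h_s(v)-h_t(v)=\tfrac12(S_s-S_t)-Y_s,\\
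h_s(v')=S_s-r-h_s(v).
\end{gather*}
Let $a_s=\frac12|S_s-S_t|+2k_0$. Since $n_s\ge\alpha d\ge k_0^2$, condition (c) gives $\sum_{s<t}a_s^2/n_s\le(L+8)T$, and in particular $a_s\le n_s/2$. The events $\{Y_s\ge a_s\}$ are all increasing in $\xi$. By Harris's inequality and \eqref{eq:binomial}, they hold simultaneously with probability at least $K_1^{-T}$, where $K_1$ depends only on $L$. By Hoeffding's inequality we can choose $L_1$, depending only on $K_1$, so that with probability at least $K_1^{-T}/2$ we have
\[a_s\le Y_s\le L_1R\quad\text{for all }s<t,\qquad|Y|\le L_1R.\]
Given this, $h_t(v)=k$ precisely when $Y'$ takes one particular value. That value is $O_\beta(R)$, and it has the right parity because $h_t(v)$ is always an integer. As $\beta d/4\le|W'|\le3d$, \eqref{eq:binomial} shows that it is attained with probability at least $K_3^{-T}d^{-1/2}$. In that case, for $s<t$,
\[-k_0-(L+L_1)R\le h_s(v)\le k-2k_0\le-k_0,\qquad h_s(v')\le(2L+L_1)R+k_0-r\le0.\]
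So the pair is successful and $\omega_v=\omega_{v'}=1$. This proves \eqref{eq:pair}.

\medskip\noindent\emph{Step 3: counting.}
Reveal the edges not joining $U$ to its complement, and then the remaining edges one pair at a time. By \eqref{eq:pair}, the partial sums of $\mathbf1[\text{successful}]-K^{-T}d^{-1/2}\mathbf1[\text{tame}]$ form a submartingale with bounded increments. By Azuma's inequality the total is at least $-n^{2/3}$, except with negligible probability. By Step 1, a nice graph then has at least $K^{-T}d^{-1/2}\beta n/40$ successful pairs. Given $G$ and the record, the vertices $v$ of these pairs are stubborn independently with probability $\zeta\le1/4$, since they obey the record either way. A Chernoff bound finishes the proof.
\end{proof}

Let $\mc R_t(a)$ be the set of vertices $v$ which are blue on all days before $t$, are red on day $t$, and have $|h_s(v)|\ge a$ for all $s<t$. Define $\mc B_t(a)$ in the same way, with $v$ blue on day $t$.

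\begin{lemma}\label{lem:split}
Fix $x_0$ and $t\le T$. Except with negligible probability, if $(G,Z)$ is nice and the process is steady through day $t$, then $|\mc R_t(102)|,|\mc B_t(102)|\ge\alpha n$ and $\lambda_t\ge d^{1/2-\eps}$.
\end{lemma}
\begin{proof}
We induct on $t$. For $t=0$ the two sets are the color classes, which are large by steadiness. Suppose they are large on day $t$. Since $\mc R_t(102)\subseteq\Delta_s$ for every $s<t$, Lemma~\ref{lem:tie} applies on day $t$. Summing its conclusion over $-2J<k\le2J$ gives the bound on $\lambda_t$. Summing over $102\le k\le k_0$ gives
\[|\mc R_{t+1}(102)|\ge(k_0-101)nd^{-1/2-\eps/4}\ge\alpha n,\]
and summing over $-k_0\le k\le-102$ does the same for $\mc B_{t+1}(102)$.
\end{proof}

\subsection{Every neighborhood is a fair sample}
Fix a vertex $u$. For $w\ne u$ let $h_s^u(w)$ be the sum $h_s(w)$ with the contribution of $u$, if any, removed. Let
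\[Q_t(u)=\{w\ne u:|h_s^u(w)|\ge2\text{ for all }s<t\},\]
and let $\mc G_t(u)$ be the information consisting of $Z$, the record $x_0,\ldots,x_t$, and the graph $G-u$.

\begin{lemma}\label{lem:sample}
Fix $x_0$, $t\le T$, and $u$. Let $A\subseteq Q_t(u)$ be a set determined by $\mc G_t(u)$. Except with negligible probability, if $\deg u\le2d$ then $|N(u)\cap A|=p|A|\pm d^{1/2+2\eps}$.
\end{lemma}
\begin{proof}
Let $\theta=d^{1/2+\eps}$. Partition $Q_t(u)$ into at most $2^{t+1}$ classes $c$ according to the colors on days $0,\ldots,t$, and let
\[E_t=\sum_c\big||N(u)\cap c|-p|c|\big|.\]
Condition on $\mc G_t(u)$, on $N(u)\setminus Q_t(u)$, and on the numbers $|N(u)\cap c|$. Suppose that we replace $N(u)\cap Q_t(u)$ by any set with the same numbers. This preserves the number of edges, the sums $h_s(u)$ for $s\le t$, and the sign of $g_s(w)$ for all $w$ and $s<t$. So it preserves the record. Consequently the sets $N(u)\cap c$ are independent and uniform with the given sizes.

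By Hoeffding's inequality, for disjoint sets $A_1,\ldots,A_m\subseteq Q_t(u)$ determined by $\mc G_t(u)$, where $m\le2^{T+2}$, we have
\begin{equation}\label{eq:sample}
\sum_{i=1}^m\big||N(u)\cap A_i|-p|A_i|\big|\le E_t+m\theta
\end{equation}
except with negligible probability. The classes on day $t+1$ are such sets, because the next color of a vertex in $Q_{t+1}(u)$ does not depend on whether it is adjacent to $u$. Hence $E_{t+1}\le E_t+2^{t+2}\theta$. A Chernoff bound gives $E_0\le2\theta$, so $E_t\le2^{t+2}\theta$. Now apply \eqref{eq:sample} with $m=1$.
\end{proof}

\subsection{Smoothing}
Lemma~\ref{lem:sample} is too coarse to count marginal neighbors directly. We use the sets from Lemma~\ref{lem:split} to smooth $h_t$ without disturbing earlier days. For $j\in\mb Z$ let $N_j^*(u)$ be the number of neighbors $w$ of $u$ with $2j<g_t(w)<2j+2$, and let $N_j(u)$ count those outside $Z$. Thus $N_{-1}(u)$ is the number of marginal neighbors.

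\begin{lemma}\label{lem:smooth}
Fix $x_0$, $t\le T$, and $u$. Except with negligible probability, if $(G,Z)$ is nice and the process is steady through day $t$, then $N_j^*(u)\le5d^{1/2+\eps}$ for all $j$, and $N_j(u)=N_{-1}(u)\pm3d^{0.3}$ for $|j|\le J$.
\end{lemma}
\begin{proof}
We may assume the conclusion of Lemma~\ref{lem:split}. For each vertex $w$, apply Lemma~\ref{lem:sample} at $w$ to the set of $b\ne w$ which first turn red on day $t$ and have $|h_s^w(b)|\ge101$ for all $s<t$. This set contains $\mc R_t(102)\setminus\{w\}$ and lies in $\mc R_t(100)$. So we may assume that every vertex has at least $\alpha d/2$ neighbors in $\mc R_t(100)$.

Let $W=N(u)$. Consider the vertices $b\notin W\cup\{u\}$ which are blue before day $t$ and satisfy
\[\Big|\sum_{y\in N(b)\setminus W}x_s(y)\Big|\ge80\quad\text{for all }s<t.\]
Let $F$ consist of those which are red on day $t$, and $F'$ of the others. By \ref{N2}, these sets contain $\mc R_t(100)$ and $\mc B_t(100)$ respectively, apart from $W\cup\{u\}$. So both have size at least $m=\lceil\alpha n/2\rceil$, and each $w\in W$ has at least $\alpha d/3$ neighbors in $F$.

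Choose distinct $b_1,\ldots,b_m\in F$ and distinct $b_1',\ldots,b_m'\in F'$ uniformly at random. Let $m_w$ be the number of $i$ such that $w$ is adjacent to exactly one of $b_i,b_i'$. The expected number of $i$ with $b_i\in N(w)$ is at least $\alpha^2d/6$, and the expected number with $b_i,b_i'\in N(w)$ is $o(1)$. By Chernoff bounds for sampling without replacement, $m_w\ge\alpha^2d/10$ for all $w\in W$, except with negligible probability.

Now condition on $Z$, the record, $W$, the chosen vertices, and all edges except those between $W$ and the chosen vertices. Condition also on the number of edges from $w$ to $\{b_i,b_i'\}$, for each $w\in W$ and each $i$. By \ref{N2} we may assume that each set $\{b_i,b_i'\}$ receives at most $40$ edges from $W$. Whenever $w$ sends exactly one edge to $\{b_i,b_i'\}$, either endpoint is consistent with the conditioning, whatever the other choices are. Indeed, $b_i$ and $b_i'$ agree before day $t$, so $h_s(w)$ is unaffected for $s<t$. Also, $40$ edges cannot change the sign of $g_s$ at a chosen vertex for $s<t$, and $F,F'$ do not depend on these edges. So the choices are independent and uniform.

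It follows that the variables $g_t(w)$, $w\in W$, are independent, and each is a half-integer constant plus a copy of $\Sigma_{m_w}$. Each interval $(2j,2j+2)$ contains exactly one point of the lattice on which $g_t(w)$ is supported. Therefore
\[\mb EN_j^*(u)\le4d^{1/2+\eps},\qquad|\mb EN_j(u)-\mb EN_{j+1}(u)|=O(d^{2\eps}).\]
By Bernstein's inequality, all these counts lie within $d^{0.3}$ of their means except with negligible probability. The lemma follows.
\end{proof}

\subsection{Counting marginal neighbors}
\begin{proof}[Proof of Theorem~\ref{thm:day}]
Assume the conclusions of Lemmas~\ref{lem:split} and~\ref{lem:smooth} for all vertices and all days up to $t$. Every vertex then has at most $10Jd^{1/2+\eps}$ neighbors in $\mc L_t$. Double counting with \ref{N1} gives $\lambda_t\le d^{1/2+2\eps}$, and the lower bound is part of Lemma~\ref{lem:split}.

Let $H$ be the set of $w$ with $|h_s(w)|\le2$ for some $s<t$. Every vertex has at most $20Td^{1/2+\eps}$ neighbors in $H$, so double counting gives $p|H|\le21Td^{1/2+\eps}$. Fix $u$ and apply Lemma~\ref{lem:sample} to
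\[A=\{w\in Q_t(u)\setminus Z:|h_t^u(w)+\tfrac12x_t(w)|<2J\}.\]
The sets $A$ and $\mc L_t$ can differ only at $u$, on $H$, and at neighbors of $u$ for which $g_t$ is within $1$ of $2J$ or $-2J$. There are at most $20d^{1/2+\eps}$ neighbors of the last kind. Hence
\[\sum_{j=-J}^{J-1}N_j(u)=|N(u)\cap\mc L_t|=p|\mc L_t|\pm d^{1/2+3\eps}.\]
Dividing by $2J$ and using Lemma~\ref{lem:smooth}, we get
\[N_{-1}(u)=\lambda_t\pm(3d^{0.3}+d^{0.4+3\eps})=(1\pm d^{-0.09})\lambda_t.\qedhere\]
\end{proof}

\section{Tracking the lead}\label{sec:lead}
We now fix a nice pair $(G,Z)$ and vary the initial coloring $x$, writing $M_t(x)$, $P_t(x)$, and $\lambda_t(x)$. The dynamics is monotone in $x$, and it commutes with $x\mapsto-x$. Call $x$ \emph{regular through day $t$} if the conclusion of Theorem~\ref{thm:day} holds on days $0,\ldots,t$. Put $\Lambda_t(x)=\prod_{s<t}\lambda_s(x)$. Conditions imposed through day $-1$ are vacuous.

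\subsection{Changing one opinion}
\begin{lemma}\label{lem:flip}
Suppose that $t\le T+1$, that $x$ is regular through day $t-1$, and that $\Lambda_t(x)\le n^{0.6}$. Let $x^+$ be obtained from $x$ by turning one blue vertex red. Then for all $s\le t$,
\begin{gather*}
M_s(x^+)-M_s(x)=2(1\pm d^{-0.08})\Lambda_s(x),\\
|P_s(x^+)-P_s(x)|\le3\Lambda_s(x),\qquad|\lambda_s(x^+)-\lambda_s(x)|\le d^2\Lambda_s(x)/n.
\end{gather*}
\end{lemma}
\begin{proof}
Let $D_s$ be the set on which the two processes differ on day $s$. By monotonicity, it is red in the second process. We show by induction that $|D_s|=(1\pm2d^{-0.09})^s\Lambda_s(x)$.

Let $X$ be the set of vertices outside $D_s$ with at least two neighbors in $D_s$. We have $|D_s\cup X|\le2d|D_s|\le n/d^4$, and this set spans at least $2|X|$ edges. By \ref{N3}, $|X|\le3|D_s|$ and $D_s\cup X$ spans at most $6|D_s|$ edges. A vertex outside $D_s\cup X$ belongs to $D_{s+1}$ if and only if it has a neighbor in $D_s$ and is marginal on day $s$ for $x$. Thus
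\[|D_{s+1}|=(1\pm d^{-0.09})\lambda_s(x)|D_s|\pm12|D_s|,\]
which completes the induction. It remains to note that $M_s$ changes by $2|D_s|$, that $P_s$ changes by at most $\sum_{r\le s}|D_r|$, and that $\mc L_s$ changes only on $D_s$ and its neighbors.
\end{proof}

\subsection{A balanced start}
Divide $[n]$ into pairs, with one vertex left over if $n$ is odd. For uniform $y\in\{\pm1\}^{\lceil n/2\rceil}$, let $x^0=x^0(y)$ give the $a$th pair the colors $(y_a,-y_a)$, and give the leftover vertex the last coordinate of $y$. Let $x^i$ be $x^0$ with the first $i$ pairs made entirely red. Set $I_0=\lfloor\sqrt n\,d^{-1/50}\rfloor$.

The lead of $x^{I_0}$ is at most $2I_0+1\le\sqrt n\,d^{-1/100}$. Both alternatives in Theorem~\ref{thm:main} survive turning vertices red, and the law of $(G,Z)$ is invariant under relabeling. So it suffices to prove that whp one of the alternatives holds for $x^{I_0}$.

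By Theorem~\ref{thm:day}, Lemma~\ref{lem:nice}, and Markov's inequality, whp $(G,Z)$ is nice and all but a negligible fraction of $y$ satisfy the following:
\begin{equation}\label{eq:steady-regular}
\text{for all $i\le I_0$ and $t\le T$, if $x^i$ is steady through day $t$ then it is regular through day $t$.}
\end{equation}
Fix such a pair $(G,Z)$. All probabilities below are over $y$. Let $\bl_s=\mb E\lambda_s(x^0)$ and $\bL_t=\prod_{s<t}\bl_s$. Let $\tau$ be the first $t\le T$ with $\bL_{t+1}>\sqrt n\,d^{-0.45}$, or $\tau=T$ if there is none. Thus
\begin{equation}\label{eq:horizon}
\bL_t\le\sqrt n\,d^{-0.45}\qquad\text{for all }t\le\tau.
\end{equation}

Call $x$ \emph{typical through day $t$} if it is steady and regular through day $t$, and $\lambda_s(x)=(1\pm1/T)\bl_s$ for all $s\le t$ with $\bL_s\le\sqrt n\,d^{-2}$.

Suppose that $t\le\tau+1$ and that $x^0$ is typical through day $t-1$ except with negligible probability. Since $\lambda_s\le d$ always, we then have $\frac12d^{1/2-\eps}\le\bl_s\le2d^{1/2+2\eps}$ for $s<t$. By \eqref{eq:horizon}, at most four $s<t$ have $\bL_s>\sqrt n\,d^{-2}$. So every $x$ which is typical through day $t-1$ satisfies
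\begin{equation}\label{eq:Lambda}
d^{-15\eps}\,\bL_s\le\Lambda_s(x)\le d^{15\eps}\,\bL_s\le n^{0.6}\qquad\text{for all }s\le t,
\end{equation}
and Lemma~\ref{lem:flip} applies to it.

\begin{lemma}\label{lem:balanced}
Let $t\le\tau+1$ and suppose that $\mb EP_s(x^0)\ge3\beta n/4$ for all $s<t$. Except with negligible probability, $x^0$ is typical through day $t-1$ and
\begin{equation}\label{eq:noise}
|M_t(x^0)|\le\sqrt n\,d^{-0.07}\,\bL_t.
\end{equation}
If $t\le\tau$, then also
\begin{equation}\label{eq:others}
|P_t(x^0)-\mb EP_t(x^0)|\le\beta n/10,\qquad|\lambda_t(x^0)-\bl_t|\le d^{2+20\eps}\,\bL_t/\sqrt n.
\end{equation}
\end{lemma}
\begin{proof}
We induct on $t$. Suppose that $x^0$ is typical through day $t-1$ except with negligible probability $\delta$. Then, except with probability $(n+1)\delta$, the same is true for $y$ and for all $y'$ which differ from $y$ in one coordinate.

Take such $y,y'$, differing in the coordinate of a pair. The colorings $x=x^0(y)$ and $x'=x^0(y')$ both become the same coloring $x^+$ when one vertex is turned red. Lemma~\ref{lem:flip} and \eqref{eq:Lambda} give
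\[|P_t(x)-P_t(x')|\le6d^{15\eps}\,\bL_t,\qquad|\lambda_s(x)-\lambda_s(x')|\le2d^{2+15\eps}\,\bL_s/n\quad(s\le t).\]
By the second bound and \eqref{eq:horizon}, $\Lambda_t(x')=(1\pm n^{-1/3})\Lambda_t(x)$. So the two changes in the lead nearly cancel, and
\[|M_t(x)-M_t(x')|\le5d^{-0.08}\Lambda_t(x)\le d^{-0.08+16\eps}\,\bL_t.\]
For the coordinate of the leftover vertex, the same bounds hold for $P_t$ and $\lambda_t$, while $M_t$ changes by at most $3d^{15\eps}\bL_t$. Finally $\mb EM_t(x^0)=0$, because $x^0(-y)=-x^0(y)$. Lemma~\ref{lem:concentration} with $\ell=d^\eps$ now gives \eqref{eq:noise}, and also \eqref{eq:others} if $t\le\tau$.

If $t\le\tau$ and $\mb EP_t(x^0)\ge3\beta n/4$, these bounds give $|M_t(x^0)|\le nd^{-0.52}$ and $P_t(x^0)\ge0.65\beta n$. So $x^0$ is steady through day $t$, and it is regular by \eqref{eq:steady-regular}. If $\bL_t\le\sqrt n\,d^{-2}$, then $|\lambda_t(x^0)-\bl_t|\le d^{20\eps}$, which is far smaller than $\lambda_t(x^0)/T$. Hence $x^0$ is typical through day $t$.

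Each step multiplies the failure probability by $n^{O(1)}$ and adds a negligible term. There are at most $T+2$ steps, so it remains negligible.
\end{proof}

\subsection{Adding the lead and finishing}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\mb EP_t(x^0)<3\beta n/4$ for some $t\le\tau$, and take the least such $t$. By \eqref{eq:others} and monotonicity, whp $P_T(x^{I_0})\le P_t(x^0)<\beta n$, and we are done.

Otherwise Lemma~\ref{lem:balanced} applies for all $t\le\tau+1$. Fix $y$ satisfying its conclusions and \eqref{eq:steady-regular}. Since $\bl_s\ge d^{0.49}$ for $s\le\tau$, \eqref{eq:horizon} gives $\tau\le1.03\log n/\log d<T$. In particular $\bL_{\tau+1}>\sqrt n\,d^{-0.45}$. Let
\[I=\min\Big\{I_0,\ \big\lfloor nd^{-0.51}/\bL_\tau\big\rfloor\Big\}\ge\tfrac12\sqrt n\,d^{-0.06}.\]
We claim that $x^0,\ldots,x^I$ are all typical through day $\tau$. If this holds for $x^0,\ldots,x^{i-1}$, then $i$ applications of Lemma~\ref{lem:flip} give, for all $s\le\tau$,
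\begin{gather*}
|M_s(x^i)|\le nd^{-0.52}+3Id^{15\eps}\,\bL_\tau\le nd^{-0.505},\qquad P_s(x^i)\ge0.65\beta n-3Id^{15\eps}\,\bL_\tau\ge\beta n/2,\\
|\lambda_s(x^i)-\bl_s|\le2d^{2+20\eps}\,\bL_s/\sqrt n.
\end{gather*}
So $x^i$ is steady, hence regular, and hence typical, through day $\tau$.

Now apply Lemma~\ref{lem:flip} on day $\tau+1$ to each of $x^0,\ldots,x^{I-1}$. By \eqref{eq:Lambda} and \eqref{eq:noise},
\[M_{\tau+1}(x^I)\ge\big(Id^{-15\eps}-\sqrt n\,d^{-0.07}\big)\bL_{\tau+1}\ge\tfrac12Id^{-15\eps}\,\bL_{\tau+1}.\]
If $I=I_0$ then $I\bL_{\tau+1}\ge\frac12nd^{-0.47}$. Otherwise $I\bL_{\tau+1}\ge\frac12nd^{-0.51}\bl_\tau\ge\frac12nd^{-0.02}$. In both cases
\[M_{\tau+1}(x^{I_0})\ge M_{\tau+1}(x^I)\ge nd^{-0.48}.\]

The rest is deterministic. Let $B_t$ be the set of blue vertices outside $Z$ on day $t$, for the process started from $x^{I_0}$. Every $v\in B_{t+1}$ has $h_t(v)\le0$. So \ref{N4} with $f=x_{\tau+1}$ gives $|B_{\tau+2}|\le9nd^{-0.04}\le n/100$. By \ref{N1}, every vertex of $B_{t+1}$ has at least $0.195d$ neighbors in $B_t$. If $|B_t|\le n/100$, then \ref{N4} for the indicator of $B_t$ gives
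\[|B_{t+1}|\le\frac{9d|B_t|}{(0.185d)^2}\le\frac{300|B_t|}{d}.\]
Hence $B_t$ is empty for all $t\ge\tau+3+1.1\log n/\log d$, and red wins by day $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stubborn}]
By monotonicity we may assume that $M_0\le\sqrt n$. Then whp at least $\zeta n/3$ vertices are stubborn and blue, so $P_T\ge\zeta n/3$. Apply Theorem~\ref{thm:main} with $\beta=\zeta/3$. For a random coloring, condition on $x_0$ and exchange the colors if necessary.
\end{proof}

\appendix
\section{Routine estimates}

\begin{lemma}\label{lem:nice}
The pair $(G,Z)$ is nice with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Property \ref{N1} follows from Chernoff bounds. The expected number of pairs violating \ref{N2} is at most $n^2(d^2/n)^{21}=o(1)$. The expected number of sets of size $s\le n/d^4$ violating \ref{N3} is at most
\[\Big(\frac{en}{s}(sp)^{3/2}\Big)^s\le(ed^{-1/2})^s,\]
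and these bounds sum to $o(1)$. Finally, when $p=o(1)$ and $d\gg(\log n)^4$, the adjacency matrix $\mathbf A$ satisfies $\|\mathbf A-\mb E\mathbf A\|\le(2+o(1))\sqrt d$ whp \cite{Vu07}. Since $\mb E\mathbf A$ differs from $p$ times the all-ones matrix by a matrix of norm $p$, this gives \ref{N4}.
\end{proof}

The last lemma is a simple form of Warnke's typical bounded differences inequality \cite{War16}.

\begin{lemma}\label{lem:concentration}
Let $y$ be uniform in $\{\pm1\}^m$, let $|f|\le n$, and let $a_1,\ldots,a_m\ge1/n$. Suppose that, for all $y$ outside an event $\mc E$ and all $i$, changing the $i$th coordinate of $y$ changes $f$ by at most $a_i$. Then for $\ell>0$,
\[\mb P\Big[|f-\mb Ef|>\ell\Big(\sum_ia_i^2\Big)^{1/2}\Big]\le2e^{-\ell^2/2}+2n^2\,\mb P[\mc E].\]
\end{lemma}
\begin{proof}
Let $\delta_i$ be the increments of the Doob martingale of $f$. Then
\[|\delta_i|\le a_i/2+n\,\mb P[\mc E\mid y_1,\ldots,y_i].\]
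By Doob's maximal inequality, $|\delta_i|\le a_i$ for all $i$ except with probability $2n^2\,\mb P[\mc E]$. Since $y_i$ is a uniform sign, $|\delta_i|$ is determined by $y_1,\ldots,y_{i-1}$. So the variables $\delta_i\mathbf1[|\delta_i|\le a_i]$ are again martingale increments, and Azuma's inequality applies to their sum.
\end{proof}

\end{document}
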